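\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{Universal one-bit compressed sensing below the gaussian rate}
\author{Claude}
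\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We ask how many signs of fixed linear measurements are needed to determine every $k$-sparse unit vector in $\R^n$ up to an error $\eps$. A gaussian matrix needs at least of the order of $(k/\eps)\log(n/k)$ rows, and it was not known whether this product is unavoidable. We show that it is not. For every fixed $k\geq 2$, up to a factor $\eps^{-o(1)}$, $\eps^{-(k-2)/(k-1)}\log n+\eps^{-1}$ measurements suffice. For nonnegative vectors in sufficiently high dimension, $\log n$ times a power of $\log(1/\eps)$ suffices.
\end{abstract}

\section{Introduction}

In one-bit compressed sensing \cite{BB08}, a sparse vector $x\in\R^n$ has to be reconstructed from the string $\sign(Ax)$, where $A$ is an $m\times n$ matrix that is chosen in advance. The signs carry no information on the length of $x$, so one works with the set $\Sigma_k$ of Euclidean unit vectors that have at most $k$ nonzero coordinates. Let $\Sigma_k^+$ consist of the nonnegative vectors in $\Sigma_k$. We say that a row $a\in\R^n$ \emph{separates} $x$ and $y$ if $\inr{a,x}\inr{a,y}<0$.

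\begin{Definition}
The matrix $A$ has \emph{accuracy} $\eps$ on a set $X\subset\R^n$ if
$$
\sign(Ax)=\sign(Ay)\quad\text{implies}\quad\|x-y\|_2\leq\eps,\qquad\text{for every } x,y\in X.
$$
Denote by $m(n,k,\eps)$ and $m_+(n,k,\eps)$ the smallest number of rows of a matrix that has accuracy $\eps$ on $\Sigma_k$ and on $\Sigma_k^+$, respectively.
\end{Definition}

Thus, the rows of $A$ must cut $X$ into cells of diameter at most $\eps$, and then any point of $X$ with the observed signs is a good reconstruction. The guarantee is called \emph{universal} because a single matrix serves all signals. Our constructions always produce separating rows, so the convention for $\sign(0)$ plays no role.

Two bounds are known. The upper one is due to Jacques, Laska, Boufounos and Baraniuk.

\begin{Theorem}\label{thm:JLBB}\cite{JLBB13}
There is an absolute constant $c$ such that, if $0<\eps\leq1/2$ and $m\geq c(k/\eps)\log(n/\eps)$, then with probability at least $0.9$ the $m\times n$ standard gaussian matrix has accuracy $\eps$ on $\Sigma_k$.
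\end{Theorem}

Up to logarithmic factors in $1/\eps$, the same number of measurements also allows for efficient decoding \cite{MM24}. The lower bound is due to Acharya, Bhattacharyya and Kamath, who refined an argument from \cite{JLBB13}.

\begin{Theorem}\label{thm:ABK}\cite{ABK17}
There are absolute constants $c_0,c_1>0$ such that, for $2\leq k\leq n/2$ and $\eps\leq c_0$,
$$
m(n,k,\eps)\geq c_1\left(k\log\frac nk+\frac k\eps\right).
$$
\end{Theorem}

In Theorem \ref{thm:JLBB} the cost of locating the support and the cost of the accuracy are multiplied, and in Theorem \ref{thm:ABK} they are added. Finding the correct complexity is Open Problem 2 in \cite{ABK17}. The same gap, for signed and for nonnegative signals, is recorded in \cite[Table 1]{FGM19}.

\begin{Remark}\label{rem:claim}
An additive upper bound, $\widetilde O(k^2\log n+k/\eps)$, is stated in \cite[Corollary 5]{ABK17}, following a similar statement in \cite{GNJN13}. The proposed matrix consists of a $0/1$ matrix that identifies the support, followed by $\widetilde O(k/\eps)$ gaussian rows. The gaussian rows do their job on any one support, but a universal guarantee requires them to do so on all supports at once. Theorem \ref{thm:gaussian} below shows that they do not. We therefore regard the additive bound as unproved.
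\end{Remark}

Our first result is that the product in Theorem \ref{thm:JLBB} can be improved by a power of $\eps$. Throughout, $\Psi(\eps)$ denotes a factor of the form
$$
\Psi(\eps)=\exp\left(C_k\log^{2/3}(e/\eps)\right),
$$
where $C_k$ depends only on $k$ and may change from line to line. In particular, $\Psi(\eps)=\eps^{-o(1)}$ as $\eps\to0$.

\begin{Theorem}\label{thm:signed}
For every $k\geq2$, $n\geq2$ and $0<\eps\leq1/2$,
$$
m(n,k,\eps)\leq\Psi(\eps)\left(\frac{\log n}{\eps^{(k-2)/(k-1)}}+\frac1\eps\right).
$$
\end{Theorem}

For nonnegative signals one can do much better. In high dimension, the power of $\eps$ disappears altogether.

\begin{Theorem}\label{thm:positive}
For every $k\geq2$, $n\geq2$ and $0<\eps\leq1/2$,
\begin{equation}\label{eq:pos-a}
m_+(n,k,\eps)\leq\Psi(\eps)\left(\log n+\frac{(\log n)^{(k-2)/(k-1)}}{\eps}\right).
\end{equation}
Moreover, there is $n_0=n_0(k,\eps)$ such that for every $n\geq n_0$,
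\begin{equation}\label{eq:pos-b}
m_+(n,k,\eps)\leq C_k\log^{8k}(e/\eps)\cdot\log n.
\end{equation}
\end{Theorem}

By \eqref{eq:pos-b}, in high enough dimension the error is stretched-exponentially small in the oversampling ratio $m/\log n$. Exponential decay in that ratio was achieved in \cite{BFNPW17}, but with thresholds that are chosen adaptively.

For $k\geq2$, both $m$ and $m_+$ are at least $c(\log n+1/\eps)$: the matrix has to distinguish between the $n$ coordinate vectors, and it has to cut a quarter circle into short arcs. Therefore, for fixed $k$, Theorems \ref{thm:signed} and \ref{thm:positive} determine up to the factor $\Psi(\eps)$
\begin{itemize}
\item both $m(n,2,\eps)$ and $m_+(n,2,\eps)$, for all $n$ and $\eps$;
\item both $m(n,k,\eps)$ and $m_+(n,k,\eps)$ when $\log n\leq\eps^{-1/(k-1)}$, where the answer is $1/\eps$;
\item $m_+(n,k,\eps)$ when $\log n\geq\eps^{-(k-1)}$, where the answer is $\log n$.
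\end{itemize}

These gains do not come from a better analysis of the gaussian matrix. For that matrix the product is necessary, even if the signal is nonnegative and its support is revealed.

\begin{Theorem}\label{thm:gaussian}
There is an absolute constant $c>0$ for which the following is true. Let $k\geq3$, $n\geq4k$, $0<\eps\leq1/5$ and
$$
m\leq c\,\frac k\eps\log\frac nk,
$$
and let $G$ be the $m\times n$ standard gaussian matrix. With probability at least $0.9$ there are $x,y\in\Sigma_k^+$ that have the same support and satisfy $\|x-y\|_2>\eps$ and $\sign(Gx)=\sign(Gy)$.
\end{Theorem}

No matrix with nonnegative entries can tell such $x$ and $y$ apart. Hence, for $k=3$ and $\log n\sim1/\eps$, say, the construction described in Remark \ref{rem:claim} needs of the order of $\eps^{-2}$ gaussian rows.

\begin{tcolorbox}
For every fixed $k\geq3$, gaussian matrices are suboptimal for universal one-bit recovery by a power of the accuracy, and $(k/\eps)\log(n/k)$ is not the complexity of the problem.
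\end{tcolorbox}

\begin{Remark}
We do not solve Open Problem 2 of \cite{ABK17} in full. Outside the ranges listed above our upper bounds do not meet the lower bound. In particular, we do not know whether an additive bound holds for signed signals when $k\geq3$. The dependence of our estimates on $k$ is poor, and they give nothing new unless $\eps$ is small in terms of $k$. We also make no claim about noisy measurements, and the matrices in Theorem \ref{thm:positive} have entries of extremely different sizes.
\end{Remark}

Both upper bounds rest on a generic construction, presented in Section \ref{sec:generic}. Each column receives a binary word as a label, and each row is a function of the labels. A given set of columns needs many different rows, roughly one for each threshold, and a random choice pays a factor $\log n$ for each of them. We show that a convolution whose nonzero coefficients sit at points in convex position performs all these tasks at about the price of one. The closest precedent is the theorem of Gargano, K\"orner and Vaccaro \cite{GKV93,GKV94}, by which many constraints on \emph{pairs} of words can be met simultaneously at no loss of rate. Our construction may be viewed as a quantitative version of their argument, and we iterate it to handle more than two words. It uses Behrend's sphere \cite{Beh46}.

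Theorem \ref{thm:signed} is proved in Section \ref{sec:signed}. Theorem \ref{thm:positive} is proved in Section \ref{sec:positive}, where the additional ingredient is Spencer's theorem on suitable families of orders \cite{Spe71}. The short proof of Theorem \ref{thm:gaussian} is in Section \ref{sec:gaussian}. It relies on the fact that, close to a given point, only the few hyperplanes that pass near that point matter. This observation underlies the lower bounds of Dirksen, Mendelson and Stollenwerk \cite{DMS22} and of Chen, Mazumdar and Yuan \cite{CMY26}.

\section{A generic construction}\label{sec:generic}

We begin with two standard facts, whose proofs are recalled in Appendix \ref{app:standard}. The first is the existence of perfect hash families (see, e.g., \cite{FK84}). It allows us to use labels whose length does not depend on $n$.

\begin{Lemma}\label{lem:hash}
Let $K\geq2$ and $h\geq4\log_2K$ be integers. There is a family of at most $1+2K(\log_2n)/h$ maps $\phi:\{1,\ldots,n\}\to\{0,1\}^h$ such that, on each set of at most $K$ indices, one of the maps is injective.
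\end{Lemma}

A finite set $T\subset\Z^d$ is \emph{in convex position} if for every $\tau\in T$ there is $\theta_\tau\in\R^d$ such that $\inr{\theta_\tau,\tau'}<\inr{\theta_\tau,\tau}$ for every $\tau'\in T\setminus\{\tau\}$. The second fact is Behrend's construction \cite{Beh46}.

\begin{Lemma}\label{lem:behrend}
There is an absolute constant $c$ such that for every integer $N\geq2$ there are $d$ and $P,T\subset\Z^d$, with $T$ in convex position, that satisfy
$$
|P|=|T|=N\qquad\text{and}\qquad|P+T|\leq N\exp(c\sqrt{\log N}).
$$
\end{Lemma}

Let $\cW$ be a set, and consider arrays $w=(w_p)_{p\in P}\in\cW^P$. We call $w_p$ the \emph{slice} of $w$ at $p$. Given an abelian group $\Gamma$ and maps $f_\tau:\cW\to\Gamma$, $\tau\in T$, set
\begin{equation}\label{eq:conv}
F_\rho(w)=\sum_{\substack{p\in P,\ \tau\in T\\ p+\tau=\rho}}f_\tau(w_p),\qquad\rho\in P+T.
\end{equation}
There are only $|P+T|$ maps $F_\rho$. Nevertheless, on any collection of arrays they imitate every one of the $f_\tau$, applied at a position where the arrays differ.

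\begin{Theorem}\label{thm:generic}
Let $P,T\subset\Z^d$ be finite, with $T$ in convex position. Let $W\subset\cW^P$ contain at least two arrays and let $\tau\in T$. There are $p\in P$ and $\rho\in P+T$, depending only on $W$ and $\tau$, such that
\begin{description}
\item{$(a)$} the slices $w_p$, $w\in W$, are not all equal;
\item{$(b)$} for any choice of the maps $(f_{\tau'})_{\tau'\in T}$, the difference $F_\rho(w)-f_\tau(w_p)$ is the same for all $w\in W$.
\end{description}
\end{Theorem}

\begin{proof}
Let $D\subset P$ be the nonempty set of positions at which the arrays in $W$ do not all agree. Let $p$ maximize $\inr{\theta_\tau,\cdot}$ on $D$, and put $\rho=p+\tau$. If $p'+\tau'=\rho$ and $\tau'\neq\tau$, then
$$
\inr{\theta_\tau,p'}-\inr{\theta_\tau,p}=\inr{\theta_\tau,\tau}-\inr{\theta_\tau,\tau'}>0,
$$
so $p'\notin D$. Thus every term of \eqref{eq:conv} other than $f_\tau(w_p)$ is constant on $W$.
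\end{proof}

Theorem \ref{thm:generic} does not promise that the slices $w_p$ are \emph{distinct}. Both upper bounds follow from the same dichotomy. If the slices are distinct, we pass to the same problem for shorter words. If they are not, they split $W$ into smaller classes, and we pass to a problem with fewer words. The second alternative costs an extra factor $|P|$, but it occurs only a bounded number of times.

\section{Proof of Theorem \ref{thm:signed}}\label{sec:signed}

We first construct a small family of maps that can assign arbitrary values to any $K$ words, up to a common shift. Identify $\Z_K$ with $\{1,\ldots,K\}$.

\begin{Definition}
A family $\cF$ of maps $(r,g):\cW\to\Z_K\times\Z_v$ is \emph{$(K,v)$-complete} if for any distinct $w^1,\ldots,w^K\in\cW$ and any $b\in\Z_v^K$ there are $(r,g)\in\cF$ and $\gamma\in\Z_v$ such that
$$
r(w^i)=i\quad\text{and}\quad g(w^i)=b_i+\gamma,\qquad1\leq i\leq K.
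$$
\end{Definition}

For $\cW=\{0,1\}^v$, a random choice gives a complete family of size of the order of $v^K$. The next result saves a factor of almost $v$.

\begin{Theorem}\label{thm:complete}
Let $2\leq K\leq k$ and $v_0\geq3$. There are an integer $v$ and a $(K,v)$-complete family $\cF$ on $\{0,1\}^v$ such that
$$
v_0\leq v\leq v_0\exp\left(C_k\log^{2/3}v_0\right)\qquad\text{and}\qquad|\cF|\leq v^{K-1}\exp\left(C_k\log^{2/3}v_0\right).
$$
\end{Theorem}

\begin{proof}
Set $\lambda=\lceil\exp(\log^{2/3}v_0)\rceil$, $\ell=\lceil\log v_0/\log\lambda\rceil$ and $v=\lambda^\ell$, so that $v_0\leq v\leq\lambda v_0$. For $0\leq t\leq\ell$ let $\cW_t=\{0,1\}^{\lambda^t}$. We construct $(K,\lambda^t)$-complete families $\cF(K,t)$ on $\cW_t$ by induction on $K$, and for each $K$ by induction on $t$.

For $K=1$ a single constant map suffices. For $t=0$ there are only two words, and two maps suffice. Let $K\geq2$ and $t\geq1$. By Lemma \ref{lem:behrend} with $N=\lambda^{K-1}$, and after discarding points of $P$, there are $P$ and $T$ such that
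$$
|P|=\lambda,\qquad|T|=\lambda^{K-1},\qquad|P+T|\leq E\lambda^{K-1},\qquad\text{where }E=\exp(c\sqrt{k\log\lambda}).
$$
Identify $\cW_t$ with $\cW_{t-1}^P$, and identify $T$ with the set of vectors $\beta\in\{0,\ldots,\lambda-1\}^K$ that satisfy $\beta_K=0$. For $w\in\cW_t$ and $p\in P$, let $w[p]\in\cW_t$ be the array all of whose slices are equal to $w_p$. The family $\cF(K,t)$ consists of maps of two types.

\medskip
\noindent\emph{Type 1.} For each $(r,g)\in\cF(K,t-1)$ and $\beta\in T$ define $f_\beta:\cW_{t-1}\to\Z_K\times\Z_{\lambda^t}$ by
$$
f_\beta(w)=\left(r(w),\ \beta_{r(w)}+\lambda g(w)\right).
$$
With $F_\rho$ as in \eqref{eq:conv}, include all the maps $F_\rho+(j,0)$, for $\rho\in P+T$ and $j\in\Z_K$.

\medskip
\noindent\emph{Type 2.} Choose $p\in P$ and an ordered partition $B_1,\ldots,B_s$ of $\{1,\ldots,K\}$ into $2\leq s\leq K-1$ nonempty classes. Choose $(r_0,g_0)\in\cF(s,t)$ and $(r_a,g_a)\in\cF(|B_a|,t)$ for $1\leq a\leq s$. For $w\in\cW_t$ put $a=r_0(w[p])$ and set
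$$
r(w)=\text{the $r_a(w)$-th element of }B_a,\qquad g(w)=g_0(w[p])+g_a(w).
$$
Include all the maps $(r,g)$ obtained in this way.

\medskip
To verify completeness, let $w^1,\ldots,w^K\in\cW_t$ be distinct and let $b\in\Z_{\lambda^t}^K$. We may assume that $b_K=0$. Write $b_i=\beta_i+\lambda b_i'$, with $\beta\in T$ and $b'\in\Z_{\lambda^{t-1}}^K$. Apply Theorem \ref{thm:generic} to $\{w^1,\ldots,w^K\}$ and $\beta$ to obtain $p$ and $\rho$.

Suppose that the slices $w^i_p$ are distinct. Then there is $(r,g)\in\cF(K,t-1)$ with $r(w_p^i)=i$ and $g(w^i_p)=b_i'+\gamma$, and so $f_\beta(w^i_p)=(i,b_i+\lambda\gamma)$. By Theorem \ref{thm:generic}, $F_\rho(w^i)$ differs from this by an element that does not depend on $i$. A suitable $j$ corrects the first component, and a map of Type 1 has the required property.

Otherwise, equality of the slices $w^i_p$ partitions $\{1,\ldots,K\}$ into classes $B_1,\ldots,B_s$, where $2\leq s\leq K-1$. For each $a$, choose $(r_a,g_a)$ so that, for $i\in B_a$, $r_a(w^i)$ is the position of $i$ in $B_a$ and $g_a(w^i)=b_i+\gamma_a$. The word $w^i[p]$ depends only on the class of $i$, and distinct classes give distinct words. Hence we can choose $(r_0,g_0)$ so that $r_0(w^i[p])=a$ and $g_0(w^i[p])=-\gamma_a+\gamma$ for $i\in B_a$. The resulting map of Type 2 has the required property.

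It remains to count. Let $\nu(K,t)=|\cF(K,t)|/\lambda^{t(K-1)}$, so that $\nu(1,t)=1$ and $\nu(K,0)\leq2$. There are at most $K^K$ ordered partitions, and $(s-1)+\sum_a(|B_a|-1)=K-1$. Therefore,
\begin{equation}\label{eq:rec-signed}
\nu(K,t)\leq KE\,\nu(K,t-1)+\lambda K^K\max\ \nu(s,t)\prod_{a=1}^s\nu(|B_a|,t),
\end{equation}
where the maximum is over the partitions used in Type 2, and the last term is absent if $K=2$. Set
$$
Q=(\ell+2)\lambda k^k(kE)^\ell.
$$
We claim that $\nu(K,t)\leq Q^{2K-3}$ for $2\leq K\leq k$ and $t\leq\ell$. For $K=2$ this follows from $\nu(2,t)\leq2(2E)^t$. For $K\geq3$, at least one class has two or more elements, and thus
$$
(2s-3)+\sum_{|B_a|\geq2}(2|B_a|-3)\leq(2s-3)+2(K-s)-1=2K-4.
$$
By induction the maximum in \eqref{eq:rec-signed} is at most $Q^{2K-4}$, and iterating in $t$,
$$
\nu(K,t)\leq(KE)^\ell\left(2+\ell\lambda K^KQ^{2K-4}\right)\leq Q^{2K-3}.
$$
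Finally, $\ell\leq1+\log^{1/3}v_0$ and $\log\lambda\leq1+\log^{2/3}v_0$, so $\log Q\leq C_k\log^{2/3}v_0$.
\end{proof}

Since signs are unaffected by scaling a row, the unknown shift $\gamma$ becomes harmless once we exponentiate.

\begin{Corollary}\label{cor:rows}
Let $K\geq2$, $v\geq\max\{16,4\log_2K\}$ and $u=\lfloor v/4\rfloor$. Let $\cF$ be $(K,v)$-complete on $\{0,1\}^v$ and let $\cA\subset\R^K$ be finite. There is a matrix with $n$ columns and at most
$$
5|\cA||\cF|\left(1+\frac{2K\log_2n}{v}\right)
$$
rows that has the following property. For any distinct $j_1,\ldots,j_K$, any $\alpha\in\cA$ and any $b\in\{0,\ldots,u\}^K$, there are a row $a$ and $\kappa\geq1$ such that
$$
a_{j_i}=\kappa\alpha_ie^{b_i/u}\quad\text{for }1\leq i\leq K,\qquad\text{and}\qquad\|a\|_\infty\leq e^5\|\alpha\|_\infty.
$$
\end{Corollary}

\begin{proof}
For $\gamma\in\Z_v$ let $\overline\gamma\in\{0,\ldots,v-1\}$ be its representative. For every $\phi$ from Lemma \ref{lem:hash} (with $h=v$), every $(r,g)\in\cF$, $\alpha\in\cA$ and $0\leq s\leq4$, include the row
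$$
a_j=\alpha_{r(\phi(j))}\exp\left(\overline{g(\phi(j))+su}\,/u\right),\qquad1\leq j\leq n.
$$
The bound on $\|a\|_\infty$ holds because $v\leq5u$. Given $j_1,\ldots,j_K$ and $b$, choose $\phi$ that is injective on these indices, and then $(r,g)$ and $\gamma$ as in the definition of completeness. There is $0\leq s\leq4$ for which $\gamma'=\overline{\gamma+su}<u$. Then $\overline{b_i+\gamma+su}=b_i+\gamma'$, and one may take $\kappa=e^{\gamma'/u}$.
\end{proof}

\subsection{The measurement matrix}

Set
$$
\delta=\frac{\eps}{200e^5k^{3/2}},
$$
and let $J$ be the smallest integer for which $2^{-J}<\delta^{2k}$. The matrix has a coarse part and a fine part.

\medskip
\noindent\emph{The coarse part.} Apply Lemma \ref{lem:hash} with $2k$ in place of $K$ and $h=\lceil4\log_2(2k)\rceil$. For each $\phi$, each pair of distinct words $w,w'\in\{0,1\}^h$, and each
$$
\alpha,\alpha'\in\{0\}\cup\{\pm2^{-j}:-1\leq j\leq J\},
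$$
include the row that equals $\alpha$ on $\phi^{-1}(w)$, $\alpha'$ on $\phi^{-1}(w')$ and $0$ elsewhere. These are at most $C_kJ^2\log n$ rows. On any set of at most $2k$ coordinates, they realize every vector that has at most two nonzero entries, taken from the list above.

\medskip
\noindent\emph{The fine part.} For each $2\leq K\leq k$, apply Theorem \ref{thm:complete} with $v_0=1000k\,\eps^{-1/(K-1)}$. Then $u=\lfloor v/4\rfloor$ satisfies
\begin{equation}\label{eq:u}
u\geq240\qquad\text{and}\qquad(6/u)^{K-1}\leq\frac{\eps}{24\sqrt k}.
\end{equation}
Include the rows from Corollary \ref{cor:rows}, where $\cA$ consists of the vectors $\alpha$ such that $\alpha_1\in\{-1,-2,-3\}$ and $|\alpha_2|,\ldots,|\alpha_K|$ are integer powers of $2$ in $[u^{-K},4\delta^{-2k}]$. Clearly $|\cA|\leq(C_k\log(e/\eps))^k$, so the number of these rows is at most
$$
\Psi(\eps)\left(v^{K-1}+v^{K-2}\log n\right)\leq\Psi(\eps)\left(\frac1\eps+\frac{\log n}{\eps^{(K-2)/(K-1)}}\right).
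$$
Since $K\leq k$, the total number of rows is as claimed in Theorem \ref{thm:signed}.

\begin{proof}[Proof of Theorem \ref{thm:signed}]
Let $x,y\in\Sigma_k$ satisfy $\|x-y\|_2>\eps$, and assume that no coarse row separates them. We will find a fine row that does. Set $S=\supp x\cup\supp y$.

\medskip
\noindent\emph{Step 1: normalization.} Let $i$ maximize $|x_i|$ and let $i'$ maximize $|y_{i'}|$. If $|y_i|<|y_{i'}|/2$, then the coarse row that agrees on $S$ with $2\sign(x_i)e_i-\sign(y_{i'})e_{i'}$ is positive at $x$ and negative at $y$. Hence $|y_i|\geq|y_{i'}|/2$, and the row that agrees with $e_i$ shows that $x_iy_i>0$. Put
$$
\xi=x/x_i\qquad\text{and}\qquad\zeta=y/y_i.
$$
A row separates $x$ and $y$ if and only if it separates $\xi$ and $\zeta$. Moreover, $\|\xi\|_\infty=1$, $\|\zeta\|_\infty\leq2$ and $\|x-y\|_2\leq2\|\xi-\zeta\|_2$, so
\begin{equation}\label{eq:far}
\|\xi-\zeta\|_\infty\geq\frac{\eps}{3\sqrt k}.
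\end{equation}

Let $\mu_j=\max\{|\xi_j|,|\zeta_j|\}$. For $j\in S\setminus\{i\}$, the coarse rows $e_j\pm2^{-s}e_i$ show that none of the numbers $\pm2^{-s}$, $0\leq s\leq J$, lies strictly between $\xi_j$ and $\zeta_j$. It follows that
\begin{equation}\label{eq:comparable}
\mu_j>2^{-J}\quad\text{implies}\quad\xi_j\neq0\ \text{ and }\ \frac12\leq\frac{\zeta_j}{\xi_j}\leq2.
\end{equation}

\noindent\emph{Step 2: the relevant coordinates.} The set $S\setminus\{i\}$ has fewer than $2k$ elements and $\mu_i=1$. Thus one of the intervals $[\delta^{s+1},\delta^s)$, $1\leq s\leq2k$, contains none of the $\mu_j$. Let $\theta=\delta^s$ for such an $s$, and set $I=\{j:\mu_j\geq\theta\}$. Then $\mu_j<\delta\theta$ for $j\notin I$. By \eqref{eq:comparable}, $I\subset\supp x$ and $|\xi_j|\geq\theta/2$ on $I$. Also, $I$ contains $i$ and a coordinate at which \eqref{eq:far} is attained. Therefore $K=|I|$ satisfies $2\leq K\leq k$.

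Relabel the coordinates so that $I=\{1,\ldots,K\}$, $i=1$, and
$$
\Delta=\max_{j\in I}\left|\frac{\zeta_j}{\xi_j}-1\right|
$$
is attained at $j=2$. Let $\sigma$ be the sign of $\zeta_2/\xi_2-1$. By \eqref{eq:far} and \eqref{eq:comparable},
$$
\frac{\eps}{3\sqrt k}\leq\Delta\leq1.
$$

\noindent\emph{Step 3: the choice of the row.} Each of the coordinates $2,\ldots,K$ will supply one digit of the threshold. Let $u$ be the parameter of the fine part that corresponds to $K$, and put $\omega_j=(6/u)^{j-2}$. For $2\leq j\leq K$ let $\alpha_j$ be the signed power of $2$ for which
$$
c_j:=\alpha_j\xi_j\in[\omega_j,2\omega_j).
$$
By \eqref{eq:u},
\begin{equation}\label{eq:tail}
e\sum_{j=3}^Kc_j\leq\frac{2e}{39}\leq\frac14.
\end{equation}
Set $\eta=-\sigma\Delta/4$ and $\alpha_1=-\lceil\sum_{j=2}^Kc_j-\eta\rceil$. Then $\alpha_1\in\{-1,-2,-3\}$, $\alpha\in\cA$ and $\|\alpha\|_\infty\leq4/\theta$. Moreover,
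$$
\eta':=\eta-\alpha_1-\sum_{j=2}^Kc_j\in[0,1).
$$
As $b$ runs through $\{0,\ldots,u\}$, the numbers $c_j(e^{b/u}-1)$ increase from $0$ to $(e-1)c_j\geq\omega_j$, in steps of at most $ec_j/u\leq\omega_{j+1}$. Choosing $b_2,\ldots,b_K$ greedily, we obtain
$$
0\leq\eta'-\sum_{j=2}^Kc_j\left(e^{b_j/u}-1\right)\leq\omega_{K+1}\leq\frac\Delta8,
$$
where the last inequality follows from \eqref{eq:u}. Put $b_1=0$ and $z_j=\alpha_je^{b_j/u}\xi_j$ for $j\in I$. We have shown that $|\sum_{j\in I}z_j-\eta|\leq\Delta/8$, that is,
\begin{equation}\label{eq:xi}
-\frac{3\Delta}8\leq\sigma\sum_{j\in I}z_j\leq-\frac\Delta8.
\end{equation}
On the other hand, $z_2\geq1$, and $z_3,\ldots,z_K$ are positive with sum at most $1/4$ by \eqref{eq:tail}. As $\zeta_1=\xi_1$,
\begin{equation}\label{eq:zeta}
\sigma\sum_{j\in I}z_j\frac{\zeta_j}{\xi_j}=\sigma\sum_{j\in I}z_j+\sigma\sum_{j=2}^Kz_j\left(\frac{\zeta_j}{\xi_j}-1\right)\geq-\frac{3\Delta}8+\frac{3\Delta}4=\frac{3\Delta}8.
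\end{equation}

Let $a$ be the row given by Corollary \ref{cor:rows} for $I$, $\alpha$ and $b$. The coordinates in $I$ contribute $\kappa\geq1$ times the quantities in \eqref{eq:xi} and \eqref{eq:zeta} to $\sigma\inr{a,\xi}$ and $\sigma\inr{a,\zeta}$, respectively. The contribution of the other coordinates is, in absolute value, at most
$$
2k\cdot e^5\cdot\frac4\theta\cdot\delta\theta=\frac{\eps}{25\sqrt k}<\frac\Delta8.
$$
Hence $\sigma\inr{a,\xi}<0<\sigma\inr{a,\zeta}$, and $a$ separates $x$ and $y$.
\end{proof}

\section{Proof of Theorem \ref{thm:positive}}\label{sec:positive}

In Section \ref{sec:signed}, once the words had split into classes we had to control all the classes at the same time, and that is why a product appears in \eqref{eq:rec-signed}. Sums of nonnegative numbers do not cancel, and this allows for a cheaper move. Either the class sums already distinguish $x$ from $y$, or a single class does. In the second case the other classes can be made negligible, at almost no cost, by the following result of Spencer \cite{Spe71}. Its proof is recalled in Appendix \ref{app:standard}.

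\begin{Lemma}\label{lem:orders}
For $K\geq2$ and $h\geq1$ there are at most $\lceil K2^K\log(2h)\rceil$ linear orders on $\{0,1\}^h$ with the following property. For any set of at most $K$ words and any word in that set, one of the orders makes this word the largest in the set.
\end{Lemma}

Throughout this section $K=2k$, and $x,y\in\R^K$ are nonnegative vectors with $\|x\|_1=\|y\|_1=1$. Write $x(B)=\sum_{i\in B}x_i$, and set
$$
M(B)=x(B)+y(B),\qquad\mu(B)=\frac{y(B)}{M(B)},
$$
with $0/0=0$. If $\cP$ is a family of disjoint nonempty subsets of $\{1,\ldots,K\}$ with union $C$, let
$$
V(\cP)=\sum_{B\in\cP}M(B)\,|\mu(B)-\mu(C)|.
$$
This quantity measures how far the vectors $(x(B))_{B\in\cP}$ and $(y(B))_{B\in\cP}$ are from being proportional. It is continuous in $(x,y)$, and it vanishes if $|\cP|=1$. Set
$$
\eps_b=(2K)^{b-K}\frac{\eps}{4\sqrt k},
$$
and call $\cP$ \emph{$b$-admissible} if $|\cP|\leq b$ and $V(\cP)\geq\eps_b$.

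\begin{Lemma}\label{lem:dichotomy}
Let $\cP$ be $b$-admissible, and let $\cQ$ be obtained by merging members of $\cP$, where $2\leq|\cQ|<|\cP|$. For $B\in\cQ$ let $\cP_B$ consist of the members of $\cP$ that are contained in $B$. Then either $\cQ$ or one of the families $\cP_B$ is $(b-1)$-admissible.
\end{Lemma}

\begin{proof}
All these families have at most $b-1$ members. By the triangle inequality,
$$
V(\cP)\leq V(\cQ)+\sum_{B\in\cQ}V(\cP_B).
$$
The right-hand side has at most $K$ terms, so one of them is at least $\eps_b/K\geq\eps_{b-1}$.
\end{proof}

The tasks that are shared by means of Theorem \ref{thm:generic} will now be indexed by an approximation of $x$ itself. Fix finite sets $P,T\subset\Z^d$ with $T$ in convex position, an integer $\ell\geq1$ and $\beta>0$. Let $\cL$ be a set of at most $|T|^\ell$ nonnegative vectors in $\R^K$, and give them distinct \emph{codes} in $T^\ell$. Set $\cW_0=\{0,1\}$ and $\cW_t=\cW_{t-1}^P$, so that $\cW_\ell=\{0,1\}^h$ for $h=|P|^\ell$.

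\begin{Definition}
Let $0\leq t\leq\ell$ and $\omega\in T^{\ell-t}$. A family $\cG$ of maps $G:\cW_t\to\R\setminus\{0\}$ is \emph{$(b,t,\omega)$-separating} if it has the following property. Suppose that $\|x-z\|_1\leq\beta$ for some $z\in\cL$ whose code begins with $\omega$, that $\cP$ is $b$-admissible for $x$ and $y$, and that $(w^B)_{B\in\cP}$ are distinct words in $\cW_t$. Then there is $G\in\cG$ for which
\begin{equation}\label{eq:sep}
\Big(\sum_{B\in\cP}G(w^B)x(B)\Big)\Big(\sum_{B\in\cP}G(w^B)y(B)\Big)<0.
\end{equation}
\end{Definition}

\begin{Theorem}\label{thm:separating}
Let $R=1+\lceil K2^K\log(2h)\rceil$. There is a $(K,\ell,\emptyset)$-separating family of cardinality at most
$$
C_k\left(1+\frac\beta\eps\right)|P+T|^\ell\,\big(1+\ell|P|R\big)^{K-2}.
$$
\end{Theorem}

\begin{proof}
We construct $(b,t,\omega)$-separating families $\cG(b,t,\omega)$ for $2\leq b\leq K$, by induction on $b$ and then on $t$. We list them with repetitions, so that their length $N(b,t)$ does not depend on $\omega$.

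\medskip
\noindent\emph{The case $t=0$.} We may assume that $\omega$ is the code of some $z\in\cL$. There are only two words, so $\cP=\{B_0,B_1\}$, where $B_0$ and $B_1$ carry the words $0$ and $1$. There are at most $3^K$ such pairs; fix one of them. Consider the points
$$
X=(x(B_0),x(B_1)),\qquad Y=(y(B_0),y(B_1)),\qquad Z=(z(B_0),z(B_1))
$$
of the closed positive quadrant, and note that $\|X-Z\|_2\leq\beta$. A direct computation shows that
$$
\eps_2\leq V(\cP)=\frac{2|\det(X,Y)|}{\|X\|_1+\|Y\|_1}.
$$
Hence $X,Y\neq0$. If $r=\|Z\|_2+\beta$ and $\eta=\eps_2/(4r)$, then the angle between $X$ and $Y$ is at least $\eps_2/(2\|X\|_2)\geq2\eta$. Thus there is $\psi\in\eta\Z$ that lies strictly between $\arg X$ and $\arg Y$ and satisfies $|\psi-\arg X|\leq\eta$. In particular $0<\psi<\pi/2$. The map given by $G(0)=\sin\psi$ and $G(1)=-\cos\psi$ does not vanish and satisfies \eqref{eq:sep}.

Only few values of $\psi$ are needed. If $\|Z\|_2\leq2\beta$, then $r\leq3\beta$, and $(0,\pi/2)$ contains at most $6\pi\beta/\eps_2$ multiples of $\eta$. Otherwise $|\arg X-\arg Z|\leq3\beta/r$, which leaves at most $24\beta/\eps_2+3$ possibilities. Therefore we may take $N(b,0)=N_0\leq C_k(1+\beta/\eps)$.

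\medskip
\noindent\emph{The case $t\geq1$.} As before, $w[p]$ is the array all of whose slices are equal to $w_p$. The family $\cG(b,t,\omega)$ consists of maps of three types, the last two being omitted if $b=2$.
\begin{description}
\item{\emph{Type 1.}} For each $1\leq j\leq N(b,t-1)$, let $f_\tau$ be the $j$-th member of $\cG(b,t-1,(\omega,\tau))$. Include the maps $F_\rho$ from \eqref{eq:conv}, formed in the multiplicative group $\R\setminus\{0\}$.
\item{\emph{Type 2.}} For each $p\in P$ and $G\in\cG(b-1,t,\omega)$, include $w\mapsto G(w[p])$.
\item{\emph{Type 3.}} For each $p\in P$, each $G\in\cG(b-1,t,\omega)$ and each order on $\cW_{t-1}$ from Lemma \ref{lem:orders}, include
$$
w\mapsto\Lambda^{{\rm rank}(w_p)}G(w),
$$
where ${\rm rank}(w_p)$ is the position of $w_p$ in that order, counted from the smallest word.
\end{description}
The number $\Lambda$ is chosen as follows. For fixed $z$ and $\cP$, the pairs $(x,y)$ that $\cG(b-1,t,\omega)$ is required to handle form a compact set, and there are finitely many choices of $z$, $\cP$ and the words. Hence there is $\gamma>0$ such that the map $G\in\cG(b-1,t,\omega)$ in \eqref{eq:sep} can always be chosen so that both sums have absolute value at least $\gamma$. Take $\Lambda>\max\{1,\gamma^{-1}\max_G\|G\|_\infty\}$.

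Now let $x,y,z,\cP$ and $(w^B)$ be as in the definition, and suppose that the code of $z$ begins with $(\omega,\tau)$. Apply Theorem \ref{thm:generic} to the words $w^B$ and to $\tau$ to obtain $p$ and $\rho$.

If the slices $w^B_p$ are distinct, then some $f_\tau\in\cG(b,t-1,(\omega,\tau))$ satisfies \eqref{eq:sep} for these slices. For the corresponding map of Type 1, the ratio $F_\rho(w^B)/f_\tau(w^B_p)$ is a nonzero number that does not depend on $B$. So $F_\rho$ satisfies \eqref{eq:sep}.

Otherwise, merge the members of $\cP$ that have the same slice at $p$. The resulting family $\cQ$ satisfies $2\leq|\cQ|<|\cP|$; in particular $b\geq3$, and Lemma \ref{lem:dichotomy} applies. If $\cQ$ is $(b-1)$-admissible, then the words $w^B[p]$ label its members by distinct words, and a map of Type 2 satisfies \eqref{eq:sep}.

Finally, suppose that $\cP_C$ is $(b-1)$-admissible for some $C\in\cQ$. Choose $G\in\cG(b-1,t,\omega)$ that satisfies \eqref{eq:sep} for $\cP_C$, with both sums at least $\gamma$ in absolute value. Choose an order in which the common slice of the members of $\cP_C$ is the largest of the slices $w_p^B$, $B\in\cP$. Divide the corresponding map of Type 3 by $\Lambda$ raised to the rank of that slice. It then agrees with $G$ on the words of $\cP_C$, while the other members of $\cP$ contribute at most $\Lambda^{-1}\|G\|_\infty<\gamma$ to each sum. Thus \eqref{eq:sep} holds in this case as well.

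\medskip
Counting the maps, and setting $N(1,t)=0$,
$$
N(b,t)\leq|P+T|\,N(b,t-1)+|P|R\,N(b-1,t).
$$
Divide by $|P+T|^t$ and sum over $t$. Induction on $b$ then gives
$$
N(b,t)\leq N_0|P+T|^t(1+\ell|P|R)^{b-2}\qquad\text{for every }t\leq\ell.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Deleting columns does no harm, so we may assume that $n\geq K$. For an integer $q\geq1$, let $\cL$ be the set of nonnegative vectors in $q^{-1}\Z^K$ that are supported on the first $k$ coordinates and have sum $1$. Then $|\cL|\leq(q+1)^{k-1}$. Every nonnegative vector with such a support and with sum $1$ is within $\ell_1$-distance $\beta=2k/q$ of $\cL$.

Assume that $|T|^\ell\geq(q+1)^{k-1}$ and $h\geq4\log_2K$. Consider the matrix with rows $(G(\phi(j)))_{j=1}^n$, where $G$ runs through the family from Theorem \ref{thm:separating} and $\phi$ through the maps from Lemma \ref{lem:hash}. We claim that it has accuracy $\eps$ on $\Sigma_k^+$.

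Indeed, take two vectors in $\Sigma_k^+$ at distance greater than $\eps$, and let $x$ and $y$ be their rescalings to unit $\ell_1$-norm. Restrict them to $K$ coordinates that contain both supports, listed so that $\supp x$ is among the first $k$. Since $\|x\|_2\geq k^{-1/2}$,
$$
\eps<\frac{2\|x-y\|_2}{\|x\|_2}\leq2\sqrt k\,\|x-y\|_1.
$$
Thus the family $\cP$ of all singletons satisfies $V(\cP)=\|x-y\|_1/2\geq\eps_K$, and it is $K$-admissible. Some $\phi$ is injective on the $K$ coordinates, and \eqref{eq:sep} provides a separating row. It follows that
\begin{equation}\label{eq:master}
m_+(n,k,\eps)\leq C_k\,(h+\log n)\left(1+\frac{1}{q\eps}\right)\left(\frac{|P+T|}{|P|}\right)^\ell\big(1+\ell|P|R\big)^{2k-2}.
\end{equation}

To prove \eqref{eq:pos-a}, set
$$
H=\max\left\{9^k,\ \min\{\log n,\eps^{-(k-1)}\}\right\},\qquad N=\lceil\exp(\log^{2/3}H)\rceil,\qquad\ell=\left\lceil\frac{\log H}{\log N}\right\rceil.
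$$
Let $P$ and $T$ be as in Lemma \ref{lem:behrend}, and put $q=\lfloor H^{1/(k-1)}\rfloor-1$. Then $h=|T|^\ell\in[H,NH]$, and both assumptions hold. As $\log H\leq C_k\log(e/\eps)$, the last two factors in \eqref{eq:master} are at most $\Psi(\eps)$, and $h\leq\Psi(\eps)\log n$. Also,
$$
\frac1{q\eps}\leq C_k\max\left\{1,\frac{1}{\eps(\log n)^{1/(k-1)}}\right\},
$$
and \eqref{eq:pos-a} follows.

To prove \eqref{eq:pos-b}, take $q=\lceil2k/\eps\rceil$ and $\ell=\lceil(k-1)\log_2(q+1)\rceil\leq C_k\log(e/\eps)$. In dimension $d=1$, let $T=\{0,1\}$ and $P=\{1,\ldots,\ell\}$. Then $h=\ell^\ell$ and both assumptions hold. Moreover, $(|P+T|/|P|)^\ell\leq e$ and $R\leq C_k\ell^2$. By \eqref{eq:master},
$$
m_+(n,k,\eps)\leq C_k\ell^{8k}\left(\ell^\ell+\log n\right),
$$
which is the claim once $\log n\geq\ell^\ell$.
\end{proof}

\section{Proof of Theorem \ref{thm:gaussian}}\label{sec:gaussian}

Let $s=\lfloor(k-1)/2\rfloor\geq k/4$. By \cite[Lemma 10.12]{FR13}, there are at least $((n-1)/4s)^{s/2}$ subsets of $\{2,\ldots,n\}$ of cardinality $s$, any two of which have fewer than $s/2$ common elements. Let $\mathcal U$ be the set of their indicator vectors, normalized in $\ell_2$. The points of $\mathcal U$ are at distance at least $1$ from each other, and since $n\geq4k$,
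$$
\log|\mathcal U|\geq\frac k{16}\log\frac nk.
$$

Set $\delta=5\eps$ and $z_u=e_1+\delta u$, and let $U$ be uniformly distributed in $\mathcal U$. For a standard gaussian vector $g$, put
$$
p(g)=\PP_U\left(\sign\inr{g,z_U}\neq\sign g_1\right).
$$
Each $\inr{g,u}$ is a standard gaussian variable that is independent of $g_1$, so by Chebyshev's inequality $\E(p(g)\,|\,g_1)\leq\min\{1,\delta^2/g_1^2\}$. The entropy of a bit with bias $p$ is at most $c_1p^{3/4}$. By Jensen's inequality, the expected entropy of $\sign\inr{g,z_U}$ with respect to $U$ is therefore at most
$$
c_1\int_\R\min\{1,\delta/|t|\}^{3/2}\,dt=6c_1\delta.
$$
By subadditivity, the entropy of $\sign(Gz_U)$ has expectation at most $6c_1\delta m$. That entropy is equal to $\log|\mathcal U|$ whenever $u\mapsto\sign(Gz_u)$ is injective. By Markov's inequality, if the constant $c$ is small enough, the map is injective with probability at most $0.1$.

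Hence, with probability at least $0.9$, there are $u\neq u'$ in $\mathcal U$ such that $\sign(Gz_u)=\sign(Gz_{u'})$. The convex combinations
$$
\frac{2z_u+z_{u'}}3\qquad\text{and}\qquad\frac{z_u+2z_{u'}}3
$$
produce the same signs. They are nonnegative and have a common support, of cardinality at most $2s+1\leq k$. Their norms are equal and at most $\sqrt2$, and their distance is at least $\delta/3$. After normalization their distance is at least $\delta/(3\sqrt2)>\eps$. \qed

\appendix

\section{Proofs of Lemmas \ref{lem:hash}, \ref{lem:behrend} and \ref{lem:orders}}\label{app:standard}

\begin{proof}[Proof of Lemma \ref{lem:hash}]
A uniformly random map fails to be injective on a given set of at most $K$ indices with probability at most $K^22^{-h}\leq2^{-h/2}$. There are at most $n^K$ nonempty sets of this kind. If $r>2K(\log_2n)/h$, then $n^K2^{-hr/2}<1$, so $r$ independent maps have the required property with positive probability.
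\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:behrend}]
Let $d=\lceil\sqrt{\log N}\rceil+2$ and $L=\lceil(dN)^{1/(d-2)}\rceil$. The squared Euclidean norm takes at most $dL^2$ values on $\{0,\ldots,L-1\}^d$. Hence some sphere centred at the origin contains at least $L^{d-2}/d\geq N$ points of this box. Let $T$ consist of $N$ of them; it is in convex position, with $\theta_\tau=\tau$. If $P$ is any set of $N$ points of the box, then
$$
|P+T|\leq(2L)^d\leq4^d(dN)^{d/(d-2)}\leq4^dd^3N\exp(2\sqrt{\log N}).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:orders}]
For $\sigma\in\{0,1\}^h$, order the words $w$ according to the lexicographic order of $w+\sigma$ modulo $2$. Then $w$ is larger than $w'$ if and only if $\sigma_p\neq w_p$ at the first position $p$ where $w$ and $w'$ differ. Thus, to make $w$ the largest of at most $K$ words, it suffices to prescribe at most $K-1$ bits of $\sigma$. There are at most $(2h)^{K-1}$ nonempty prescriptions of this kind, and a random $\sigma$ meets each one with probability at least $2^{-K}$. By the union bound, $\lceil K2^K\log(2h)\rceil$ independent choices of $\sigma$ meet all of them with positive probability.
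\end{proof}

\end{document}
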